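# Delaunay Triangulations with Predictions in Three and Higher Dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how to correct a predicted Delaunay triangulation outside the plane. The input is a set $P$ of $n$ points in $\mathbb R^d$ and a triangulation $G$ of $P$ with $m$ simplices. Let $D$ be the unknown number of simplices that belong to exactly one of $G$ and $DT(P)$. Cabello, Chan, and Giannopoulos solved the planar case in $O(n+D\log n)$ expected time. We give deterministic algorithms that compute $DT(P)$ within the following bounds.

1. In three dimensions, the time is $O(m+D\log^4 n)$.
2. In any fixed dimension, the time is $O(m+D\log n)$ if $G$ and $DT(P)$ have bounded degree.
3. In any fixed dimension and for arbitrary degrees, the time is $O(m+\sum_i D_i^{\,2-2/(\lceil d/2\rceil+1)+\varepsilon})$, where the $D_i$ are the sizes of the connected clusters of errors. Consequently, random errors at any constant rate below $1/d$ can be corrected in linear expected time.

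The first two bounds are for $O(\log n)$-bit integer coordinates, and they increase by $O(n\log n)$ for arbitrary real coordinates. The third holds for real coordinates.

## 1 Introduction

### 1.1 Towards predictions beyond the plane

Cabello, Chan, and Giannopoulos [5] recently proposed the study of geometric algorithms that receive a guess of their output and run faster when the guess is good. Their main theorem is that a planar triangulation with $D$ wrong edges can be turned into the Delaunay triangulation in $O(n+D\log n)$ expected time.

The same task arises in three dimensions, for example after the vertices of a tetrahedral mesh have moved slightly. There it is harder. In the plane one can always flip edges until the triangulation is Delaunay, but in three dimensions this procedure can get stuck [12]. The main tools of [5] are also unavailable. We have no planar separators, and the Delaunay triangulation of a subset of $P$ can be much larger than that of $P$.

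### 1.2 The Delaunay triangulation problem in $\mathbb R^d$

Throughout, $d\ge2$ is fixed, no $d+1$ points of $P$ lie on a hyperplane, and no $d+2$ lie on a sphere. A $d$-simplex belongs to $DT(P)$ if its circumsphere has no point of $P$ inside. The prediction $G$ is any triangulation of the convex hull with vertex set $P$. It has $m$ simplices and is given with its adjacencies.

A $d$-simplex is **wrong** if it is in $G$ but not in $DT(P)$, and **missing** if it is in $DT(P)$ but not in $G$. For $d\ge 3$ these two counts can differ greatly, so we let $D$ be their sum.

A **cluster** is a connected component of wrong simplices, where two simplices are adjacent if they share a facet. The region of a cluster is also a union of missing simplices. We let $D_i$ count the wrong and missing simplices in the $i$-th such region, so that $D=\sum_iD_i$.

### 1.3 Two specific questions

*Question 1: can a triangulation in three or more dimensions be corrected in linear time plus a polylogarithmic cost per error?*

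*Question 2: can a constant fraction of errors be corrected in linear time, if the errors are random?*

### 1.4 Our contributions

Two of our algorithms begin with a proximity computation that depends only on $P$. We write $T(n)$ for its cost. For $O(\log n)$-bit integer coordinates on a word RAM, $T(n)=O(n)$. For real coordinates, $T(n)=O(n\log n)$ on a real RAM that can round a number to an integer or to a power of two. Rounding is used only to locate points in grids.

1. For $d=3$, we compute $DT(P)$ in $O(m+T(n)+D\log^4n)$ time (Theorem 5.1). There is no assumption on the degrees or on the shapes of the tetrahedra. For integer inputs this answers Question 1 in three dimensions, and the time is linear for up to $m/\log^4n$ errors.
2. For every $d$, we obtain $O(m+T(n)+D\log n)$ time when the degrees are bounded (Theorem 6.1).
3. For every $d$ and $\varepsilon>0$, we obtain $O(m+\sum_iD_i^{\,2-2/(\lceil d/2\rceil+1)+\varepsilon})$ time on the ordinary real RAM (Theorem 2.3). The exponent is $4/3+\varepsilon$ for $d=3,4$.
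4. Suppose each Delaunay simplex is kept independently with a constant probability $\rho>1-1/d$, and an adversary completes the kept simplices to a triangulation. Then we recover $DT(P)$ in expected time linear in its size (Corollary 7.1). This answers Question 2.

No algorithm needs to know $D$.

### 1.5 Related work in computational geometry

Without a prediction, a three-dimensional Delaunay triangulation with $f$ simplices can be computed in $O(f\log^2f)$ time [10]. In any fixed dimension, one can use gift wrapping with range searching [7], or the algorithm of Miller and Sheehy [15], which takes $O(f\log n\log\Phi)$ time for spread $\Phi$. Small integer coordinates give linear time in the plane [4], but we know of no such result in three dimensions.

The closest earlier work on repair is Shewchuk's *star splaying* [17]. It works in any dimension and takes linear time on sparse inputs that are nearly Delaunay in a local sense. Our bounds depend only on the number of errors, which may form large regions.

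### 1.6 Our techniques

Section 2 extends the algorithm in Appendix A of [5]. It grows holes around the visible defects and tests the simplices next to a hole against the vertices of that hole. For $d\ge3$, the known data structures need polynomial time per test.

The faster algorithms avoid these tests. They discover the missing simplices in an order that has two properties. Every new simplex is assembled from two known faces, and it can be certified inside a single Voronoi cell, although that cell is only partly known. Thus they never accept a simplex that must later be removed.

The order comes from a piecewise linear approximation of the squared distance. It adapts Miller and Sheehy's kinetic removal of Steiner points [15], with an implicit grid in place of the Steiner points. Assembling a simplex from two earlier faces goes back to Seidel's shelling algorithm [16].

The new ingredient is a way to run this sweep without simulating it on the correct part of $G$. We show that each face needs only $O(1)$ events, all near its circumcenter. We also show that the only nonlocal events belong to a set of $O(n)$ *seeds*, which can be computed from $P$ alone.

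### 1.7 Open questions

- Can the term $O(n\log n)$ for real coordinates be removed?
- Does Question 1 have a positive answer for $d\ge4$ and unbounded degrees?
- Is there a planar algorithm whose time is linear in $n$ plus the flip distance? This question from [5] is not settled here.

## 2 An algorithm sensitive to the clusters of errors

We will apply this algorithm both to triangulations and to single Voronoi cells, so we describe it for halfspaces.

Let $H$ be a set of at least $k$ halfspaces $h=\{x:a_h\cdot x\le b_h\}$ in $\mathbb R^k$ with nonempty intersection. Assume that any $k$ normals are linearly independent and that no $k+1$ bounding hyperplanes have a common point. For $S\subseteq H$, let $\operatorname{cone}(S)$ be the cone generated by its normals.

A **basis** is a set $\sigma$ of $k$ halfspaces, and $x_\sigma$ is the common point of their hyperplanes. The basis is **feasible for** $S$ if $x_\sigma$ lies in every halfspace of $S$. If $|S|\ge k$, the cones of the bases $\sigma\subseteq S$ that are feasible for $S$ triangulate $\operatorname{cone}(S)$. This is the normal fan $\mathcal N(S)$.

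A **prediction** is a set $G$ of bases whose cones triangulate $\operatorname{cone}(H)$ and in which every halfspace occurs. Wrong bases, missing bases, and clusters are defined by comparison with $\mathcal N(H)$.

Two adjacent bases $\sigma,\sigma'$ are **compatible** if $x_\sigma$ lies in the halfspace $\sigma'\setminus\sigma$. The vector $x_{\sigma'}-x_\sigma$ is orthogonal to the common facet of their cones, and compatibility says that it points to the side of $\operatorname{cone}(\sigma')$. Hence the relation is symmetric, and both members of an incompatible pair are wrong.

We use two instances of this setting.

- **The triangulation.** Map $p\in P$ to the halfspace $2p\cdot x-x_{d+1}\le|p|^2$ in $\mathbb R^{d+1}$. Triangulations of $P$ are predictions, and the normal fan is $DT(P)$.
- **One cell.** Fix $p$, and map each neighbor $q$ of $p$ in $G$ to the halfspace $|x-p|\le|x-q|$ in $\mathbb R^d$. Call the intersection $C_0(p)$. The simplices of $G$ incident to $p$ form a prediction, and each of them that is Delaunay is feasible.

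In both instances, compatible means locally Delaunay.

**Lemma 2.1.** *Let $G'$ be a set of bases whose cones tile $\operatorname{cone}(H)$ facet to facet, with all adjacent pairs compatible. Suppose that for each $h\in H$ some $\sigma_h\in G'$ has $a_h\in\operatorname{cone}(\sigma_h)$ and $x_{\sigma_h}\in h$. Then $G'=\mathcal N(H)$.*

*Proof.* Fix $\sigma\in G'$ and $h\in H$. Follow a generic segment from the interior of $\operatorname{cone}(\sigma)$ to an interior point $u$ of $\operatorname{cone}(\sigma_h)$. Whenever it passes from a basis $\sigma'$ to a basis $\sigma''$, the point $u$ is on the side of $\sigma''$, so $u\cdot x_{\sigma'}\le u\cdot x_{\sigma''}$. Thus $u\cdot x_\sigma\le u\cdot x_{\sigma_h}$.

Letting $u$ tend to $a_h$ gives $a_h\cdot x_\sigma\le b_h$. So all bases of $G'$ are feasible, and their cones cover $\operatorname{cone}(H)$. ∎

Suppose some bases are removed from $G$. A **hole** $X$ is a connected component of removed bases, and $S(X)$ is the union of its bases.

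**Lemma 2.2.** *Suppose that adjacent remaining bases are compatible, and that every remaining basis adjacent to a hole $X$ is feasible for $S(X)$. Then the region of each hole $X$ is a union of cones of $\mathcal N(S(X))$. Filling all holes with these cones gives $\mathcal N(H)$.*

*Proof.* We first show that each boundary facet $F$ of $X$ is a face of $\mathcal N(S(X))$. If $F$ belongs to a remaining basis $\sigma$, then $x_\sigma$ satisfies $S(X)$ and lies on the hyperplanes of $F$, which proves the claim. Otherwise $F$ lies on the boundary of $\operatorname{cone}(H)$. By general position it is then a facet of $\operatorname{cone}(S(X))$ containing no further normal, so it appears in every triangulation of that cone.

Hence each hole is a union of cones as stated, and the filled tiling is facet to facet. Two adjacent bases in one hole are compatible, since both are feasible for $S(X)$. Different holes share no facet. All other adjacent pairs are compatible by assumption.

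It remains to supply the bases $\sigma_h$ for Lemma 2.1. If $h$ occurs in a remaining basis, take that basis. Otherwise $h\in S(X)$ for some hole $X$, and we take any basis in the filling of $X$ whose cone contains $a_h$. ∎

We use known dynamic data structures for sets of at most $s$ points or halfspaces in $\mathbb R^k$, where $k\ge3$. Put $\beta=1-2/(\lfloor k/2\rfloor+1)$. Each of the following takes $O(s^{\beta+\varepsilon})$ amortized time, plus the size of the output [1, 2]:

- an insertion or deletion;
- reporting the stored points outside a query halfspace;
- testing a query point against all stored halfspaces;
- shooting a ray within the intersection of the stored halfspaces.

For $k=3$, an update, a point test, or the report of one point takes $O(\log^4s)$ amortized time [9].

**Theorem 2.3.** *For $k\ge3$, the fan $\mathcal N(H)$ can be computed from a prediction with $m$ bases in $O(m+\sum_iD_i^{1+\beta+\varepsilon})$ time. In particular, $DT(P)$ can be computed from $G$ in time*
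$$O\Big(m+\sum_iD_i^{\,2-2/(\lceil d/2\rceil+1)+\varepsilon}\Big).$$
*If $k=3$ and there are $w$ wrong bases, then there are $O(w)$ missing bases, and $O(m+w\log^4(w+2))$ time suffices.*

*Proof.* For each hole $X$ we store $S(X)$ and a set of points $x_\sigma$. To **absorb** a basis $\sigma$ into $X$, we do two things. First, we add its halfspaces to $S(X)$, delete the stored points that violate them, and mark the bases of those points. Second, for each basis $\sigma'$ adjacent to $\sigma$, we mark $\sigma'$ if it is infeasible for $S(X)$, and store $x_{\sigma'}$ otherwise.

The algorithm has three steps.

1. Mark both members of every incompatible pair. This takes $O(m)$ time.
2. While a marked basis remains, remove it. If it is adjacent to no hole, absorb it into a new hole. Otherwise take the largest adjacent hole, and absorb into it both this basis and all bases of the other adjacent holes.
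3. Fill each hole $X$ by traversing $\mathcal N(S(X))$ inward from the facets it shares with remaining bases, never crossing the boundary of $X$. Each move is a ray-shooting query along an edge of $\bigcap S(X)$. If no basis remains, find a first vertex by linear programming.

Only wrong bases are marked, so every hole lies within a cluster. After step 2, the hypotheses of Lemma 2.2 hold. The output is therefore correct, and the final holes are the clusters.

A basis is absorbed again only when its hole at least doubles, and each deleted point was inserted earlier. So steps 2 and 3 perform $O(D_i\log D_i)$ operations in cluster $i$, on sets of size $O(D_i)$. This gives the first bound after adjusting $\varepsilon$.

For $k=3$, use one pair of data structures for all holes together, so that each basis is absorbed once. Again only wrong bases are marked, and Lemma 2.2 applies. The fans $\mathcal N(S(X))$ have total size $O(w)$ and can be computed directly in $O(w\log(w+2))$ time. ∎

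## 3 A sweep that discovers only missing faces

Let $A\subseteq P$ with $1\le|A|\le d+1$, and let $p\in A$. We use the following notation.

- $L(A)$ is the flat of points equidistant from all points of $A$. It has dimension $d+1-|A|$ and is orthogonal to $\operatorname{aff}(A)$.
- $c(A)$ is the circumcenter of $A$, where $L(A)$ meets $\operatorname{aff}(A)$.
- $V(A)$ is the set of $x\in L(A)$ for which $p$ is a nearest point of $P$.

The set $A$ is **Delaunay** if $V(A)\ne\emptyset$, that is, if it is a face of $DT(P)$. In that case, let $\alpha(A)$ be the distance from $p$ to $V(A)$. We abbreviate $A\setminus\{y\}$ to $A-y$.

### 3.1 Tests

Fix a power of two $\delta\le1/(100\sqrt d)$. A **scale** is a number $r=2^i$ with $i\in\mathbb Z$. The **walls** of scale $r$ are the hyperplanes $x_j=a\delta r+\eta^j$, for $a\in\mathbb Z$ and $1\le j\le d$. They form a grid.

Here $\eta>0$ is sufficiently small and is handled symbolically. Only finitely many walls will matter, so we may assume the following.

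> **(T)** If some walls of one scale meet in a point of $L(A)$, then their normals and the vectors $q-p$, for $q\in A-p$, are linearly independent.

Indeed, a dependence would make a nontrivial combination of the wall coordinates constant on $L(A)$. That would be a nontrivial polynomial equation for $\eta$.

Interpolate each function $x_j^2$ linearly between consecutive walls, and let $\varphi_r$ be the sum of these $d$ functions. Define
$$\tau_{r,p}(x)=\varphi_r(x)-2p\cdot x+|p|^2 .$$
This function is convex, and it is affine on each grid cube. The interpolation error is at most $d\delta^2r^2/4$, so
$$0\le\tau_{r,p}(x)-|x-p|^2<r^2/100. \tag{1}$$
If $2g$ is a subgradient of $\varphi_r$ at $x$, then
$$|g-x|\le\sqrt d\,\delta r/2<r/100. \tag{2}$$
The functions $\tau_{r,p}$ for $p\in A$ agree on $L(A)$. For a Delaunay set $A$, let $t_r(A)$ be their minimum on $V(A)$.

A **test** of a set $A$ with $|A|\ge2$ is a pair $(r,v)$ such that $v$ is the unique common point of $L(A)$ and some $d+1-|A|$ walls of scale $r$, and
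$$|v-p|>r,\qquad \tau_{r,p}(v)\le5r^2,\qquad |v-c(A)|\le r/100 .$$
Its **key** is $(r,\tau_{r,p}(v))$, and keys are ordered lexicographically. The test is **valid** if $v\in V(A)$.

These conditions put the circumradius of $A$ between $r/2$ and $3r$. Hence each set has $O(1)$ tests, and they can be listed in constant time.

For a test of a pair $\{y,z\}$, the point $v$ lies in the interior of a grid edge. We call the test a **contact** if it is valid and $\tau_{r,y},\tau_{r,z}$ have nonzero slopes of opposite signs along that edge.

**Lemma 3.1.** *Let $A$ be Delaunay, with $\alpha(A)>r$ and $t_r(A)\le5r^2$. Then some $B\supseteq A$ has a valid test with key $(r,t_r(A))$, and there are distinct $y,z\in B$ with*
$$t_r(B-y)<t_r(A),\qquad t_r(B-z)<t_r(A).$$
*If $|B|=2$, this test is a contact.*

*Proof.* The minimizers of $\tau_{r,p}$ on $V(A)$ form a compact convex set. Let $v$ be an extreme point of it, and let $B$ consist of all points of $P$ nearest to $v$. Near $v$, the flat $L(B)$ lies in $V(A)$.

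The walls through $v$ meet $L(B)$ in $v$ alone. Otherwise their intersection with $L(B)$ would contain a short segment centered at $v$. The function $\tau_{r,p}$ would be affine, and hence constant, on this segment, contradicting the choice of $v$. By (T), there are exactly $d+1-|B|$ such walls.

Since $v$ is a local minimum of a convex function on $L(B)$, there is a subgradient $2g$ of $\varphi_r$ at $v$ with $g-p$ orthogonal to $L(B)$. Thus $g\in\operatorname{aff}(B)$. The point of $\operatorname{aff}(B)$ nearest to $v$ is $c(B)$, so (2) gives $|v-c(B)|<r/100$. Also $|v-p|\ge\alpha(A)>r$. So $(r,v)$ satisfies all the conditions for a valid test of $B$.

Write $g=\sum_{q\in B}\lambda_qq$ with $\sum_q\lambda_q=1$. We claim that at least two coefficients are positive. Suppose that only $\lambda_y$ is. For all $q\in B$ we have $(q-y)\cdot(v-y)=|q-y|^2/2$, so $(g-y)\cdot(v-y)\le0$. This is impossible because $|g-v|<|v-y|$.

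Now take any $y$ with $\lambda_y>0$, and any $q\in B-y$. By (T), there is a vector $u$ parallel to $L(B-y)$ and to all walls through $v$, with $u\cdot(q-y)=1$. Moving from $v$ in direction $u$ makes $y$ farther away than $q$, so initially we stay in $V(B-y)$. Along this line $\tau_{r,q}$ is affine near $v$, with slope
$$2(g-q)\cdot u=-2\lambda_y<0 .$$
Thus $t_r(B-y)<t_r(A)$.

Finally, if $B=\{y,z\}$, the vectors $u$ for $y$ and for $z$ are opposite. So the test is a contact. ∎

### 3.2 The sweep

The algorithm maintains a family of **known** sets, closed under taking subsets. Initially these are the faces of $G$, whether Delaunay or not. Sets added later are **discovered**. Let $N(p)$ be the set of $q$ for which $\{p,q\}$ is known, and put
$$C(p)=\{x:|x-p|\le|x-q|\text{ for all }q\in N(p)\}.$$
Initially $C(p)=C_0(p)$, and $C(p)$ always contains the Voronoi cell $V(p)$.

The algorithm also keeps a priority queue of tests. It repeats the following round until the queue is empty.

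1. Remove a test $(r,v)$ of smallest key. Let $A$ be its set, and pick any $p\in A$.
2. If $v\in C(p)$, **accept** the test and make all subsets of $A$ known.
3. Insert tests as needed to restore the following invariant.

> **(Q)** The queue contains every contact of an unknown pair. It also contains every valid test of an unknown set $B$ with $|B|\ge3$ that has two known subsets of size $|B|-1$.

Sections 4–6 explain how to establish and restore (Q). The queue may also contain invalid tests. A valid test is always accepted when it is removed, so it suffices to insert it once.

**Lemma 3.2.** *Suppose (Q) holds before a round.*

*(a) If the queue is empty, all Delaunay sets are known.*

*(b) If the round accepts a test $(r,v)$, then this test is valid, and every set $A'$ discovered in the round has $\alpha(A')>r$.*

*Proof.* We first prove a claim: if $A$ is unknown and Delaunay, and $t_r(A)\le5r^2$, then the queue contains a key at most $(r,t_r(A))$.

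It suffices to consider a choice of $A$ and $r$ with $(r,t_r(A))$ smallest. One exists because $t_r(A)\ge\alpha(A)^2>0$. By (1),
$$\alpha(A)\le r\quad\Longrightarrow\quad t_{r/2}(A)\le5(r/2)^2, \tag{3}$$
so minimality gives $\alpha(A)>r$. Apply Lemma 3.1. The set $B$ is unknown because it contains $A$, while $B-y$ and $B-z$ are known by minimality. By (Q), the test of $B$ is in the queue. This proves the claim.

Part (a) follows by taking $r$ large.

For (b), suppose $v\in C(p)\setminus V(p)$. The segment from $p$ to $v$ leaves $V(p)$ at a point $x\ne v$, on the bisector of $p$ and some $q$ with $|v-q|<|v-p|$. The pair $\{p,q\}$ is Delaunay, and it is unknown because $v\in C(p)$. By (1), $\tau_{r,p}(p)<r^2<\tau_{r,p}(v)$. Convexity now gives
$$t_r(\{p,q\})\le\tau_{r,p}(x)<\tau_{r,p}(v).$$
By the claim the queue had a smaller key, a contradiction. So the test is valid.

If a discovered set had $\alpha(A')\le r$, then (3) and the claim would again give a smaller key. ∎

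Every discovered set is therefore a face of a missing simplex, and there are $O(D)$ of them. To look up known sets in $O(\log n)$ time, we radix sort the faces of $G$ in $O(m)$ time and keep the discovered sets in a search tree.

At the end, the discovered sets of size $d+1$ are exactly the missing simplices. We then assemble $DT(P)$ in $O(m+D\log n)$ time, as follows. Each facet that belongs to exactly one missing simplex is a facet of $G$, and these facets bound the clusters. A traversal of $G$ from their inner sides finds all wrong simplices. We replace these by the missing ones.

## 4 Finding the contacts

A contact may join two points that are far apart in $G$. We show that all contacts lie in a small set that can be computed in advance. The reason is the cone property behind Yao graphs [18]: in each narrow cone of directions, a point has contacts at only $O(1)$ scales.

**Lemma 4.1.** *In $T(n)$ time we can compute a set of tests of pairs, called **seeds**, that contains every contact. Each point of $P$ occurs in $O(1)$ seeds.*

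*Proof.* Compute a well-separated pair decomposition of $P$. This takes $O(n\log n)$ time in general [6] and $O(n)$ time for $O(\log n)$-bit integers [8]. It consists of a tree of subsets of $P$ and $O(n)$ ordered pairs $(X,Y)$ of its nodes. Every ordered pair of distinct points lies in some $X\times Y$. With a large enough constant separation, each $(X,Y)$ has a representative vector $w$ satisfying
$$|w-(q-p)|\le|q-p|/10\qquad\text{for all }p\in X,\ q\in Y.$$
Partition the directions into $O(1)$ classes of angular diameter at most $10^\circ$, and proceed as follows.

1. For each point $p$ and each class, find the shortest representative in that class among the pairs $(X,Y)$ with $p\in X$. Call its length a **reach** of $p$. One top-down pass over the tree finds all reaches.
2. For each reach $\ell$ of $p$ and each scale $r\in[\ell/5,2\ell]$, register $p$ at all grid edges of scale $r$ within distance $3r$ of $p$. Each point is registered $O(1)$ times. Group the registrations by sorting, using radix sort for integer inputs.
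3. On each edge with registrations, maximize the minimum of $\tau_{r,p}$ over the registered points $p$. This is a linear program in two variables and takes linear time [14]. If exactly two points attain the minimum at the returned optimum, and it is a test of that pair, output this test.

The bounds on the time and on the number of seeds follow. It remains to show that every contact $(r,v)$ of a pair $\{p,q\}$ is output.

Let $w$ represent a pair containing $(p,q)$. Let $w'$ be the vector chosen for $p$ in the class of $w$, say from $(X',Y')$, and take $q'\in Y'$. Consider the vectors
$$v-p,\quad q-p,\quad w,\quad w',\quad q'-p .$$
The successive angles are at most $1^\circ$, $6^\circ$, $10^\circ$, and $6^\circ$. The first bound holds because $v$ is within $r/100$ of the midpoint of $pq$. So the angle between $v-p$ and $q'-p$ is below $60^\circ$.

Since the test is valid, $|q'-v|\ge|p-v|$, and therefore $|q'-p|\ge|v-p|>r$. The reach $\ell=|w'|$ thus satisfies
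$$0.9\,r<\ell\le|w|\le1.1\,|q-p|\le2.2\sqrt5\,r<5r .$$
So $p$ is registered at the edge containing $v$, and by symmetry so is $q$.

On this edge, $v$ is the unique maximizer of $\min(\tau_{r,p},\tau_{r,q})$. The other registered points can only lower the objective, and by validity and (T) their values at $v$ are strictly larger. Hence step 3 outputs the contact. ∎

**Lemma 4.2.** *In $O(m+T(n))$ time we can compute $O(D)$ seeds that include all contacts of pairs not in $G$.*

*Proof.* Keep a seed $(r,v)$ of $\{p,q\}$ only if $pq$ is not an edge of $G$ and $v\in C_0(p)$. No required contact is lost. Both conditions can be checked by scanning the neighbors of $p$. Each point occurs in $O(1)$ seeds, so this takes $O(m)$ time in total.

Suppose $p$ belongs to no wrong simplex. Then its simplices in $G$ are exactly its Delaunay simplices, and $C_0(p)=V(p)$. A kept seed would make $pq$ a Delaunay edge, and hence an edge of $G$. So every kept seed involves a vertex of a wrong simplex, and there are $O(D)$ kept seeds. ∎

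Inserting these seeds at the start establishes the first part of (Q) for the whole sweep.

## 5 An $O(m+D\log^4n)$ algorithm in three dimensions

**Theorem 5.1.** *Given a triangulation $G$ with $m$ tetrahedra of a set $P$ of $n$ points in $\mathbb R^3$, we can compute $DT(P)$ in $O(m+T(n)+D\log^4n)$ deterministic time.*

*Proof.* We initialize the sweep as follows.

1. Compute every cell $C_0(p)$ by the case $k=3$ of Theorem 2.3. A wrong basis comes from a wrong tetrahedron, and each tetrahedron occurs in four cells. So this takes $O(m+D\log^4n)$ time and finds $O(D)$ missing bases.
2. For each missing basis at a point $p$, take the four points consisting of $p$ and the three neighbors in the basis. Insert all tests of all subsets of these four points.
3. Insert the seeds of Lemma 4.2.
4. Build a Dobkin–Kirkpatrick hierarchy for every $C_0(p)$, in $O(m)$ total time. Such a hierarchy tests a point, or intersects the polyhedron with a line, in $O(\log n)$ time [11].

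The halfspaces added to $C(p)$ later are kept in $O(\log n)$ further hierarchies by the logarithmic method [3]. An insertion then takes $O(\log^2n)$ amortized time, and a point or line query on $C(p)$ takes $O(\log^2n)$ time.

To **probe** a set $A$ from $p\in A$ along a line in $L(A)$, intersect the line with $C(p)$. For each endpoint of the intersection, find a point $y\notin A$ whose bisector with $p$ ends it there, and insert all tests of $A\cup\{y\}$.

After a round accepts $(r,x_0)$ and updates the cells, we do the following for every newly discovered set $A$ and every $p\in A$.

- If $|A|=3$, probe along the line $L(A)$.
- If $|A|=2$, let $\Gamma=C(p)\cap L(A)$. This is a convex polygon, and it contains $x_0$ by Lemma 3.2. Divide the plane $L(A)$ into twelve sectors of angle $30^\circ$ with apex $x_0$. In each sector, compute the maximum $\ell$, over the points $x\in\Gamma$ in that sector, of the projection of $x-x_0$ onto its axis. Select all scales in $[r/3,400r]$, and all scales in $[\ell/4,2\ell]$ for each finite $\ell>0$. For each selected scale $s$, probe along every line in which $L(A)$ meets a wall of scale $s$ within distance $3s$ of $p$.

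Each discovered set causes $O(1)$ probes. To compute a value $\ell$, note that one line query decides whether a given projection is attained. The attained projections form an interval starting at $0$. Parametric search [13] on this query therefore finds $\ell$ in $O(\log^4n)$ time.

There are $O(D)$ discovered sets and $O(D)$ inserted tests, so the running time is as stated.

It remains to prove (Q), by induction on the rounds. Let $(s,v)$ be a valid test of an unknown set $B$ with $|B|\ge3$, where $B-y$ and $B-z$ are known. Choose $p\in B\setminus\{y,z\}$.

*Case 1: both subsets are faces of $G$.* All points of $B-p$ are neighbors of $p$ in $G$, and their bisectors with $p$ pass through $v\in C_0(p)$. So $B-p$ is contained in a feasible basis of $C_0(p)$. This basis is missing, since $B$ is not a face of $G$. The test was inserted in step 2.

In the remaining cases, we may assume that $A=B-y$ was discovered, and that $B-z$ was known by the end of step 2 of that round. Then $y\in N(p)$ when $A$ is probed from $p$. Also $v\in V(p)\subseteq C(p)$. So $v$ is an endpoint of any probe whose line crosses the bisector of $p$ and $y$ at $v$. By general position and (T), $y$ is the point reported there. It suffices to show that such a line is used.

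*Case 2: $|B|=4$.* The line $L(A)$ has this property.

*Case 3: $|B|=3$.* The point $v$ lies on a wall of scale $s$, and this wall meets $L(A)$ in a suitable line. We must show that $s$ was selected.

Let $(r,x_0)$ be the test that discovered $A$, and put $R=|v-p|$. Then $R/3\le s\le R$, and Lemma 3.2 gives $R\ge\alpha(A)>r$. If $R\le400r$, we are done.

Suppose $R>400r$. Then
$$|x_0-c(A)|\le|x_0-p|<3r<R/100,\qquad |v-c(B)|<R/100 .$$
So $0.99R\le|v-x_0|\le1.01R$, and $v-x_0$ makes an angle of less than $2^\circ$ with $u=c(B)-c(A)$.

Within the plane $L(A)$, the line $L(B)$ passes through $v$ and is perpendicular to $u$. Since $y\in N(p)$, all of $\Gamma$ lies on the side of this line that contains $x_0$. Every direction in the sector containing $v$ is within $32^\circ$ of $u$. The value $\ell$ for this sector therefore satisfies
$$0.9R<0.99R\cos15^\circ\le\ell\le\frac{1.01R}{\cos32^\circ}<1.2R .$$
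Hence $s\in[\ell/4,2\ell]$, and $s$ was selected.

This proves (Q). By Lemma 3.2, the sweep finds all missing tetrahedra. ∎

A flip in three dimensions removes and creates five tetrahedra in total, which gives the following.

**Corollary 5.2.** *If some sequence of $D_{\rm flip}$ flips transforms $G$ into $DT(P)$ in $\mathbb R^3$, then $DT(P)$ can be computed in $O(m+T(n)+D_{\rm flip}\log^4n)$ time, without knowing the sequence.*

## 6 An $O(m+D\log n)$ algorithm for bounded degrees

Sections 3 and 4 hold in every dimension. When the degrees are small, we can maintain (Q) by exhaustive search.

**Theorem 6.1.** *Let $P\subset\mathbb R^d$, and suppose every point has at most $\Delta$ neighbors in each of $G$ and $DT(P)$. Then $DT(P)$ can be computed from $G$ in $O(m+T(n)+\Delta^{d+2}D\log n)$ deterministic time.*

*Proof.* To **expand** $p$, insert all tests of all sets $B$ with $p\in B\subseteq N(p)\cup\{p\}$ and $3\le|B|\le d+1$. The algorithm is as follows.

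1. Insert the seeds of Lemma 4.2.
2. Expand every point that lies on a facet of $G$ that is not locally Delaunay.
3. Run the sweep, testing $v\in C(p)$ by a scan of $N(p)$. After each round, expand every point whose set $N(p)$ has grown.

To verify (Q), let $(r,v)$ be a valid test of an unknown set $B$, where $B-y$ and $B-z$ are known. Take $p\in B\setminus\{y,z\}$, so that $B-p\subseteq N(p)$. If $p$ has been expanded, its last expansion inserted the test.

Otherwise $C(p)=C_0(p)$, and all adjacent bases of the prediction at $p$ are compatible. By Lemma 2.1, this prediction is the normal fan of $C_0(p)$. The bisectors for $B-p$ pass through $v\in C_0(p)$, so $B-p$ is contained in one of its bases. Then $B$ is a face of $G$, a contradiction.

Every expanded point is a vertex of a wrong or missing simplex, so there are $O(D)$ such points. Only Delaunay edges are discovered. Hence $|N(p)|\le2\Delta$, and each point is expanded at most $\Delta+1$ times. Each expansion inserts $O(\Delta^d)$ tests, and each test costs $O(\Delta+\log n)$ time. ∎

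## 7 A linear-time algorithm in the probabilistic model

The following model is modeled on that of [5], with simplices in place of edges.

**Corollary 7.1.** *Fix $\rho>1-1/d$, and let $DT(P)$ have $f$ simplices. Keep each of them independently with probability $\rho$, and let $G$ be any triangulation of $P$ containing the kept simplices. Then $DT(P)$ can be computed from $G$ in $O(f)$ expected time on the real RAM.*

*Proof.* Consider the connected components of the simplices that were not kept. A simplex has at most $d+1$ neighbors. So the component of a fixed simplex is dominated by a branching process whose mean number of offspring, after the first generation, is $d(1-\rho)<1$. Its size has an exponential tail, and all its moments are bounded by constants.

The missing simplices of a cluster are connected, so they lie in one component $Y$. The region of $Y$ contains at most $(d+1)|Y|$ points of $P$, and hence $O(|Y|^{d+1})$ wrong or missing simplices. By Theorem 2.3, the running time is
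$$O\Big(f+\sum_Y|Y|^{2d+2}\Big),$$
which has expectation $O(f)$. ∎
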